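\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\pair}[2]{\langle#1,#2\rangle}
\newcommand{\tin}{t_{\mathrm{in}}}
\newcommand{\Da}{\Delta^{\mathrm{a}}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sS}{\mathsf{S}}
\DeclareMathOperator{\osc}{osc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[thm]{Remark}
\theoremstyle{definition}
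\newtheorem{Def}[thm]{Definition}
\newtheorem{Ass}[thm]{Assumptions}
\numberwithin{equation}{section}

\title{Self-organised criticality of singular-degenerate stochastic porous media equations with localised noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study stochastic porous media equations of Bak--Tang--Wiesenfeld and Zhang type on large domains in dimension $d\geq2$, driven by additive noise of fixed strength and compact support. We show that every stationary solution is critical. The radius, volume and size of its avalanches have power-law tails with exponents $d$, $1$ and $d/2$, up to constants if $d\geq3$ and up to logarithmic factors if $d=2$. On large scales the stationary state takes only the two threshold values, on concentric shells whose radii form a scale-invariant Poisson process. The proof rests on a maximum principle in several time variables.
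\end{abstract}

\section{Introduction}
We study the stationary solutions of the stochastic porous media equation
\begin{equation}\label{spde}
\d X_t\in\Delta(\phi(X_t))\,\d t+\sum_{i}g_i\,\d\beta^i_t
\end{equation}
with zero Dirichlet boundary conditions on a large bounded domain $\cO\subset\R^d$, $d\geq2$. Here the $\beta^i$ are independent Brownian motions and the profiles $g_i$ are supported in the unit ball. The monotone graph $\phi$ vanishes between the thresholds $\pm1$ and jumps at them. The standard examples are the maximal monotone extensions of
\begin{equation}\label{examples}
\phi_1(x)=\mathrm{sgn}(x)\one_{\{\abs x>1\}}\quad\text{and}\quad\phi_2(x)=x\one_{\{\abs x>1\}},
\end{equation}
the continuum versions of the sandpile models of Bak, Tang and Wiesenfeld \cite{BTW} and of Zhang \cite{Zhang}. Neuß \cite{N1} showed that such equations are well posed in the sense of stochastic variational inequalities (SVI). The question behind his work is whether self-organised criticality carries over from lattice models to these equations: do they have an invariant state in which the sizes of relaxation events follow a power law?

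For \eqref{spde} the answer is yes, and we prove it in three forms. First, in every stationary state the activity during a unit of time reaches distance $r$ with probability of order $r^{-d}$, and corresponding laws hold for its volume and size (Theorem \ref{main}). Second, we identify the stationary state on large scales. It is scale invariant and sits exactly at the thresholds (Theorem \ref{state}). Third, for long observation times we compute the limiting law of the avalanche radius (Theorem \ref{scaling}). The exponents and limits are the same for all nonlinearities in our class, and they depend on the noise only through one scale factor.

Two restrictions should be kept in mind. The noise is localised, so our results do not cover spatially homogeneous noise such as space-time white noise. In the plane, the bounds of Theorem \ref{main} contain powers of $\log\operatorname{diam}\cO$, which we do not determine.

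The argument runs as follows. We work with the \emph{odometer} $u$, the time integral of $\phi(X)$. Turning the ball $B_r$ from $-1$ to $+1$ takes the mass $2\abs{B_r}$. Suppose that the total mass supplied by the noise has fallen by more than this amount, and that every rise since the start of the fall was smaller. Then one expects a shell around $\abs x=r$ on which $X=-1$, and which no positive avalanche can cross. The main work is to prove this as an exact statement (Theorem \ref{shell}). The noise need not be radial and $u$ is not monotone in time. Closeness to $-1$ in a weak norm would not suffice, since an arbitrarily thin channel on which $X=1$ can conduct an avalanche. We therefore maximise combinations of $u$ over up to three time variables. Such maxima turn out to be subsolutions of an obstacle problem, which forces them to vanish in the interior of regions where they are small. The probability that no shell lies within distance $r$ is then estimated through the record excursions of a Brownian motion.

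The remainder of the introduction reviews earlier work and fixes notation. Section \ref{sec:results} contains the assumptions and main results. The shell theorem is proved in Section \ref{sec:odometer}, and the main results are deduced from it in Section \ref{sec:proofs}.

\subsection{Mathematical literature}
For equations of this kind with linear multiplicative noise, the long-time results concern absorption into the non-supercritical states \cite{BDR,Gess}. SVI solutions for multivalued nonlinearities were constructed in \cite{GR,N1}. For additive noise in one dimension, existence and uniqueness of an invariant measure were shown for the sign nonlinearity in \cite{GT}, and for $\phi_2$ with non-degenerate noise in \cite{N2}. Baňas, Gess and Neuß \cite{BGN} derived the one-dimensional equation with $\phi_2$ and white noise from a weakly driven lattice model, for which they observed power laws numerically. We know of no earlier proof of a power law for an invariant measure of any of these equations.

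For the Abelian sandpile on $\mathbb Z^d$, the avalanche exponents are known for $d\geq5$ \cite{Hutchcroft}. In lower dimensions there are bounds \cite{BHJ,LLS}, and planar avalanches were recently shown to be finite \cite{BouRabee}. That model is driven differently, and we do not claim that its exponents agree with ours.

Several ingredients of our proof have predecessors. Integration in time is Duvaut's transformation for the Stefan problem \cite{Duvaut}. The odometer and radial barriers are basic tools for the divisible sandpile \cite{LP}, and the quadratic barrier in Step 4 of the proof of Theorem \ref{shell} is the classical non-degeneracy argument for the obstacle problem \cite{Caffarelli}. The approach of one-phase Stefan problems to point-source Hele-Shaw flow is proved in \cite{QV}. Memory stored in the alternating extrema of a Brownian input is familiar from hysteresis models \cite{ABRT}. The closest analogue of Theorem \ref{state} is due to Ganguly, Levine and Sarkar \cite{GLS}, who found layers described by such extrema in a one-dimensional model of competitive erosion.

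\subsection{Self-organised criticality (SOC)}
A driven threshold system is said to show SOC if it settles, without tuning, in a state whose relaxation events have no characteristic size \cite{BTW}. Continuum equations like \eqref{spde} were proposed as models in \cite{DiazG}. Lattice sandpiles stop the drive while an avalanche is running, and it has been argued that this separation of time scales is a hidden tuning \cite{DMVZ}. In \eqref{spde} the drive is never stopped, and its strength does not depend on the domain. Heuristically, the separation appears by itself: the noise needs a time of order $r^{2d}$ to supply the mass of a ball of radius $r$, while for $d\geq2$ this mass is spread much faster. In one dimension the two times are comparable for $\phi_1$, and indeed avalanches on the scale of the whole domain are then typical (Remark \ref{rem:d1}).

\subsection{General notation}
We write $B_r$ for the open ball of radius $r$ around the origin, and
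\[
\omega=\abs{B_1},\qquad m(r)=2\omega r^d,\qquad \cA_r=\{x:\abs{\abs x-r}<r^{7/8}/4\}.
\]
The dual of $H^1_0(\cO)$ is $H^{-1}$, with norm $\norm\cdot_{-1}$, and $\pair\cdot\cdot$ extends the $L^2$ product. Inequalities for elements of $H^{-1}$ are meant in the sense of distributions. Let $G=(-\Delta)^{-1}$ be the Dirichlet Green operator, with kernel $G(x,y)$, and let $\Gamma=G\one_{B_1}$. We set
\[
\ell=1\quad\text{if }d\geq3,\qquad\ell=\log\operatorname{diam}\cO\quad\text{if }d=2 .
\]
Comparison with the Green function of a large ball gives
\begin{equation}\label{green}
\Gamma(x)\leq C\ell\,(1\vee\abs x)^{2-d},\qquad G(x,0)\leq C\ell\abs x^{2-d}\quad\text{for }\abs x\geq1 .
\end{equation}
Unless stated otherwise, the positive constants $c,C,K$ depend only on $d$ and $(g_i)$, and may change from line to line. We write $a\lesssim b$ for $a\leq C\ell^Kb$.

\section{Assumptions and main results}\label{sec:results}

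\begin{Ass}\label{ass}
The following conditions are in force throughout.
\begin{enumerate}[label=\textbf{(A\arabic*)}]
\item $d\geq2$, and $\cO$ is a bounded smooth domain containing $B_L$, where $L\geq4$.
\item The $\beta^i$ are independent two-sided standard Brownian motions. The functions $g_i\in L^\infty$ vanish outside $B_1$ and satisfy
\[
\sum_i\norm{g_i}_\infty<\infty,\qquad\sigma^2:=\sum_i\Big(\int g_i\,\d x\Big)^2>0.
\]
We put $f_t=\sum_ig_i\beta^i_t$ and $M_t=\int f_t\,\d x$. Thus $M$ is a Brownian motion with variance $\sigma^2$.
\item $\phi=\partial\psi$ satisfies the conditions of \cite[Assumptions 2.1]{N1}. In particular, $\phi$ is odd and maximal monotone, and grows at most linearly.
\item $[0,1]\subset\phi(1)$.
\end{enumerate}
\end{Ass}

Both graphs in \eqref{examples} are admissible. We use (A4) through the following implications for $v\in\phi(x)$:
\begin{equation}\label{thresh}
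v>0\Rightarrow x\geq1,\qquad v<1\Rightarrow x\leq1,\qquad v<0\Rightarrow x\leq-1,\qquad v>-1\Rightarrow x\geq-1 .
\end{equation}

By \cite[Theorem 2.6]{N1}, equation \eqref{spde} has a unique SVI solution for each initial value in $H^{-1}$. Solutions with the same noise do not move apart in $H^{-1}$ (see Lemma \ref{conv}), and they form a Feller process. Every invariant probability measure gives rise to a \emph{stationary solution} $(X_t)_{t\in\R}$. This is a process, stationary jointly with the increments of $f$, such that for each $s$ the state $X_s$ is independent of the later increments and $(X_t)_{t\geq s}$ is the solution started from $X_s$.

\begin{prop}\label{exist}
For $\phi=\phi_1$ and for $\phi=\phi_2$ there exists a stationary solution.
\end{prop}

We do not need uniqueness, since all results hold for every stationary solution.

\begin{Def}\label{def:av}
The \emph{odometer} of a stationary solution is the $H^1_0$-valued process $u$ given by $u_0=0$ and
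\begin{equation}\label{odo}
X_t-X_s=f_t-f_s+\Delta(u_t-u_s).
\end{equation}
The \emph{avalanche} during $[-1,0]$ is the set $\mathcal D=\bigcup_{t\in[-1,0]\cap\mathbb Q}\{u_t\neq u_0\}$. Its \emph{radius}, \emph{volume} and \emph{size} are
\[
\sR=\operatorname*{ess\,sup}_{x\in\mathcal D}\abs x,\qquad\sV=\abs{\mathcal D},\qquad\sS=\int_\cO\abs{u_0-u_{-1}}\,\d x,
\]
with $\sR=0$ if $\mathcal D$ is a null set. The radius of the avalanche during $[0,n]$, defined in the same way, is denoted by $\sR_n$.
\end{Def}

If $X$ solves \eqref{spde} with a selection $v\in\phi(X)$, then $u_t-u_s=\int_s^tv$. So $\mathcal D$ is the set of points that topple, and $\sS$ is the net amount of toppling. Our main result is the following.

\begin{thm}[Power laws]\label{main}
There are $c,C,K>0$, depending only on $d$ and $(g_i)$, with the following property. For every stationary solution and each $\mathsf Z\in\{\sR,\sV^{1/d},\sS^{1/2}\}$,
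\[
c\,\ell^{-K}r^{-d}\leq\P(\mathsf Z>r)\leq C\,\ell^Kr^{-d}\qquad\text{for all }1\leq r\leq c\,\ell^{-K}L .
\]
\end{thm}

For $d\geq3$ this says that $\P(\sR>r)$, $\P(\sV>a)$ and $\P(\sS>s)$ are comparable to $r^{-d}$, $a^{-1}$ and $s^{-d/2}$, up to a cut-off on the scale of $L$.

To describe the stationary state, let $T(a)$ be the smallest $s$ for which the oscillation of $M$ on $[-s,0]$ equals $a$. On $[-T(m(r)),0]$, the path $M$ takes either its minimum or its maximum at the left end point. We set $\xi(r)=1$ in the first case and $\xi(r)=-1$ in the second. By Lemma \ref{bm}, $\xi(1)$ is a fair sign, and the sign changes of $\xi$ form an independent Poisson process of intensity $(d/r)\,\d r$. In particular, the law of $\xi$ is invariant under dilations, and
\[
\E[\xi(r)\xi(s)]=(r/s)^{2d}\qquad\text{for }r\leq s .
\]

\begin{thm}[The critical state]\label{state}
For every stationary solution and $1\leq r\leq L/2$,
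\begin{equation}\label{eq:state}
\P\big(X_0=\xi(\abs\cdot)\text{ on }\cA_r\big)\geq1-Cr^{-1/8}-C\ell^Kr^{-d}.
\end{equation}
Suppose that the domain varies and $r\to\infty$, with $r/L\to0$ and $\log\ell/\log r\to0$. Then $X_0(r\,\cdot)-\xi(r\abs\cdot)\to0$ in $L^1_{\mathrm{loc}}(\R^d\setminus\{0\})$ in probability.
\end{thm}

Here, on each compact subset of $\R^d\setminus\{0\}$, the distribution $X_0(r\,\cdot)$ is a function bounded by $1$ with probability tending to one. The condition on $\ell$ is void for $d\geq3$.

\begin{thm}[The scaling function]\label{scaling}
Suppose that the domain varies and $n\to\infty$ along integers, with $n/L^{2d}\to0$ and $\log\ell/\log n\to0$. Then, for every $y>0$,
\[
\P\big(\omega\sR_n^d>y\,\sigma\sqrt n\big)\longrightarrow\Pi(y):=1-\frac8{\pi^2}\sum_{k=1,3,5,\dots}\frac1{k^2}\exp\Big(-\frac{k^2\pi^2}{8y^2}\Big).
\]
The limit satisfies $\Pi(y)\sim\sqrt{2/\pi}\,y^{-1}$ as $y\to\infty$.
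\end{thm}

Proposition \ref{exist} is proved in Section \ref{sec:odometer}, and the three theorems in Section \ref{sec:proofs}.

\section{Properties of the odometer}\label{sec:odometer}

This section contains the analytic part of the argument. Put $\kappa=1/(8\max\Gamma)$, so that $c/\ell\leq\kappa\leq C$ with constants depending only on $d$. We measure the roughness of the noise by the finite, continuous and stationary process
\[
I_t=\sup_{s\leq t}\big(\norm{f_t-f_s}_\infty-\kappa(t-s)\big)\geq0 .
\]

\begin{Def}
For $r>1$ let $r_\pm=r\pm r^{7/8}$ and $J_r=[-T(m(r_+)),0]$. The radius $r$ is called \emph{negative} if
\[
M_t-M_s\leq m(r_-)\qquad\text{for all }s\leq t\text{ in }J_r,
\]
and \emph{positive} if the same holds for $-M$. It is called \emph{regular} if $\ell\leq r^{1/16}$ and, for all $t\in J_r$,
\[
I_t\leq r^{1/16},\qquad\norm{f_t-f_0}_\infty\leq r^{d+1/16}.
\]
\end{Def}

These notions depend only on the noise. The aim of the section is the following result.

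\begin{thm}[Shells]\label{shell}
There is $r_0=r_0(d)$ such that every stationary solution has the following property almost surely. If $r\in[r_0,L/2]$ is regular and negative, then for $-1\leq s\leq t\leq0$
\[
X_t\leq-1\quad\text{on }\cA_r,\qquad X_t\leq1\ \text{ and }\ u_t\leq u_s\quad\text{on }\cO\setminus\overline{B_r}.
\]
If $r$ is regular and positive, the same holds for $-X$ and $-u$.
\end{thm}

We will argue with the implicit Euler scheme, for which \eqref{thresh} can be used pointwise. By \cite{BS}, for $h\in L^\infty$ and $\tau>0$ there is a unique pair $(X,v)$ with
\[
X-\tau\Delta v=h,\qquad v\in\phi(X)\text{ a.e.},\qquad v\in H^1_0,
\]
and $\norm X_p\leq\norm h_p$ for $1\leq p\leq\infty$. Hence $v\in W^{2,p}$ for all $p<\infty$. By monotonicity, $h\mapsto X$ is non-expansive in $H^{-1}$.

Fix an integer $\tin$, a step size $\tau$ with $1/\tau\in\mathbb N$, and $x_0\in L^\infty$. The \emph{scheme} starts from $X_{\tin}=x_0$, $u_{\tin}=0$, and is defined at the later grid times $t\in\tin+\tau\mathbb N$ by
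\[
X_t-\tau\Delta v_t=X_{t-\tau}+f_t-f_{t-\tau},\qquad v_t\in\phi(X_t),\qquad u_t=u_{t-\tau}+\tau v_t .
\]
Between grid times we interpolate $u$ linearly and define $X$ by \eqref{odo}.

\begin{lem}\label{conv}
Let $x_0$ be independent of the increments of $f$ after $\tin$, with $\norm{x_0}_\infty$ bounded by a constant. As $\tau\to0$, the scheme converges to the SVI solution in $L^2(\Omega;C([\tin,t'];H^{-1}))$ for every $t'>\tin$. In particular, the SVI solution is pathwise non-expansive in its initial value.
\end{lem}

\begin{proof}
In this proof, $C$ may depend on everything except $\tau$ and $\eps$. Let $\phi^\eps$ be the Yosida approximation of $\phi$, and let $X^\eps$ solve \eqref{spde} with $\eps\,\mathrm{id}+\phi^\eps$ in place of $\phi$. By \cite[Lemma 4.2 and proof of Theorem 2.6]{N1}, $X^\eps$ converges to the SVI solution in the stated space, and
\[
\E\sup_t\norm{X^\eps_t}_2^2+\eps\,\E\int\norm{\nabla X^\eps_t}_2^2\,\d t\leq C .
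\]
Put $v^\eps=\eps X^\eps+\phi^\eps(X^\eps)$. Let $X$ denote the scheme and $\bar t$ the first grid time after $t$. From $\norm{X_{\bar t}}_2\leq\norm{X_{\bar t-\tau}+f_{\bar t}-f_{\bar t-\tau}}_2$ we get $\E\norm{X_{\bar t}}_2^2\leq C$. Since $X_t=X_{\bar t}+f_t-f_{\bar t}-(\bar t-t)\Delta v_{\bar t}$,
\[
\frac12\frac{\d}{\d t}\norm{X_t-X^\eps_t}_{-1}^2
=-\pair{v_{\bar t}-v^\eps_t}{X_{\bar t}-X^\eps_t}-\pair{v_{\bar t}-v^\eps_t}{f_t-f_{\bar t}}-(\bar t-t)\pair{\nabla v_{\bar t}-\nabla v^\eps_t}{\nabla v_{\bar t}} .
\]
We have $\phi^\eps(x)\in\phi(x-\eps\phi^\eps(x))$. By monotonicity and linear growth, the first term is therefore at most $C\eps(1+\norm{X_{\bar t}}_2^2+\norm{X^\eps_t}_2^2)$. The modulus of the second term has expectation at most $C\sqrt\tau$. The third is at most $\tau\norm{\nabla v^\eps_t}_2^2$. Thus $\limsup_{\tau\to0}\E\sup_t\norm{X_t-X^\eps_t}_{-1}^2\leq C\eps$, and we let $\eps\to0$. The last claim is inherited from the scheme, and extends to all initial values by density.
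\end{proof}

Next we record the maximum principle. Let $\mathcal S$ be the class of functions $\theta=\max(\theta_1,\dots,\theta_n)$ with $\theta_i\in\bigcap_{p<\infty}W^{2,p}(\cO)$. Since $\Delta\theta_i=\Delta\theta_j$ a.e.\ on $\{\theta_i=\theta_j\}$, we can define a function $\Da\theta$ by $\Da\theta=\Delta\theta_i$ a.e.\ on $\{\theta=\theta_i\}$. The class $\mathcal S$ is closed under addition, and $\Da$ is additive.

\begin{lem}\label{mp}
For $\theta\in\mathcal S$ we have $\Delta\theta\geq\Da\theta$ in distributions. If $D\subset\cO$ is open, $\theta\leq0$ on $\partial D$, and $\Da\theta\geq0$ a.e.\ on $D\cap\{\theta>0\}$, then $\theta\leq0$ in $D$.
\end{lem}

\begin{proof}
By convexity,
\[
\Delta\Big(\eps\log\sum_ie^{\theta_i/\eps}\Big)\geq\frac{\sum_ie^{\theta_i/\eps}\Delta\theta_i}{\sum_ie^{\theta_i/\eps}},
\]
and $\eps\to0$ gives the first claim. In the second claim, $\theta$ is thus subharmonic on the open set $D\cap\{\theta>0\}$ and vanishes on its boundary. So this set is empty.
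\end{proof}

Our functions $\theta$ will be maxima over tuples of grid times. At each point we evaluate them at an \emph{earliest maximiser}, that is, a maximising tuple with the smallest sum. Moving one of its times back by $\tau$, if this is admissible, strictly lowers the value.

By Hopf's lemma there is $\eps_0>0$, depending on $\cO$, with $\eps_0G1\leq\kappa\Gamma$. Put
\[
\lambda=2\kappa\Gamma+\eps_0G1,\qquad\text{so that}\qquad0\leq\lambda\leq3\kappa\Gamma\leq\tfrac38,\qquad-\Delta\lambda=2\kappa\one_{B_1}+\eps_0 .
\]
A grid time $t$ is called \emph{late} if $\norm{x_0}_\infty\leq1+\eps_0(t-\tin)$. The next lemma bounds the flux out of the source and the mass in excess of the thresholds.

\begin{lem}\label{flux}
For the scheme and a late time $t$, we have for all grid times $s\leq t'\leq t$
\begin{equation}\label{eq:flux}
\abs{u_{t'}-u_s}\leq2I_t\Gamma+(t-s)\lambda .
\end{equation}
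The functions $q^\pm_t=\max_{s\leq t}\,[\pm(u_t-u_s)-(t-s)\lambda]\in\mathcal S$ satisfy
\begin{equation}\label{eq:excess}
0\leq q_t^\pm\leq2I_t\Gamma,\qquad\Da q^\pm_t\geq\pm X_t-1-I_t\one_{B_1}.
\end{equation}
\end{lem}

\begin{proof}
By symmetry it suffices to treat one sign. Let
\[
\theta=\max_{s\leq t'\leq t}\,[u_{t'}-u_s-2I_t\Gamma-(t-s)\lambda],
\]
and consider an earliest maximiser at a point where $\theta>0$. Then $s<t'$. Moving $t'$ back gives $v_{t'}>0$, hence $X_{t'}\geq1$. If $s>\tin$, moving $s$ back gives $v_s<\lambda<1$, hence $X_s\leq1$. Since $t$ is late, we have $X_s\leq1+\eps_0(t-s)$ also if $s=\tin$. Therefore
\[
\Da\theta=X_{t'}-X_s-(f_{t'}-f_s)+(2I_t+2\kappa(t-s))\one_{B_1}+\eps_0(t-s)\geq0,
\]
because $\norm{f_{t'}-f_s}_\infty\leq2I_t+2\kappa(t-s)$. Lemma \ref{mp} gives \eqref{eq:flux}, and with it the bounds on $q^+_t$. At an earliest maximiser for $q_t^+$ we again have $X_s\leq1+\eps_0(t-s)$, so
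\[
\Da q^+_t=X_t-X_s-(f_t-f_s)+2\kappa(t-s)\one_{B_1}+\eps_0(t-s)\geq X_t-1-I_t\one_{B_1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{exist}]
In this proof constants may depend on $\cO$. Start from $x_0=0$ at $\tin=0$, so that all grid times are late. Since $L^2$ is compactly embedded in $H^{-1}$, the Krylov--Bogoliubov theorem applies once the time averages of the laws of $\norm{X_t}_2$ are tight.

For $\phi_2$ we use $vx\geq x^2-1$ and the inequality
\[
\norm{X_t}_{-1}^2+2\tau\pair{v_t}{X_t}\leq\norm{X_{t-\tau}+f_t-f_{t-\tau}}_{-1}^2
\]
for the scheme. Summing, taking expectations and letting $\tau\to0$ gives $\frac1n\int_0^n\E\norm{X_t}_2^2\,\d t\leq C$.

For $\phi_1$, consider a point where $X_t>1$. Let $s<t$ be the last grid time with $v_s<1$ there, or $s=0$ if there is none. Then $X_s\leq1$, and $v=1$ at the grid times in $(s,t]$. As $\Delta v=0$ a.e.\ on $\{v=1\}$, we get $X_t=X_s+f_t-f_s$. Moreover $u_t-u_s=t-s$, so \eqref{eq:flux} yields $\kappa(t-s)\leq I_t$. Hence $X_t\leq1+2I_t$, and by symmetry $\norm{X_t}_\infty\leq1+2I_t$. This bound passes to the limit, and $I$ is stationary.
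\end{proof}

\begin{Cor}\label{approx}
Every stationary solution is almost surely the limit, locally uniformly in $H^{-1}$, of a sequence of schemes with $\tau\to0$ in which any given grid time is eventually late. Consequently, for integers $t$ and $\chi\in C_c^\infty(\cO)$ with $0\leq\chi\leq1$,
\begin{align}
\abs{u_t-u_{t-1}}&\leq(2I_t+3\kappa)\Gamma,\label{stat1}\\
\abs{\pair{X_t}\chi}&\leq\int\chi\,\d x+I_t\Big(\omega+2\int\Gamma\abs{\Delta\chi}\,\d x\Big).\label{stat2}
\end{align}
\end{Cor}

\begin{proof}
Start the $k$-th scheme at time $-k^2$ from the $H^{-1}$-projection of $X_{-k^2}$ onto the closed convex set $\{\norm x_\infty\leq k\}$. By stationarity, the initial error tends to zero in probability. By Lemma \ref{conv}, so does the error on $[-k^2,k]$ if the step sizes are small enough. We pass to an almost surely convergent subsequence. The two estimates follow from \eqref{eq:flux} and from testing \eqref{eq:excess} with $\chi$.
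\end{proof}

\begin{proof}[Proof of Theorem \ref{shell}]
By symmetry we may assume that $r$ is negative. The conclusions are preserved under convergence in $C([-1,0];H^{-1})$. By Corollary \ref{approx}, it is therefore enough to prove them at the grid times for a scheme in which all grid times in $J_r$ are late. Below, all maxima run over grid times, constants depend only on $d$, and $r$ is large. Put
\[
I=r^{1/16},\qquad w=r^{7/8},\qquad\rho=r^{1/2}.
\]
As $r$ is negative, $M$ takes its maximum over $J_r$ at the left end point, and its minimum is smaller by $m(r_+)$. By regularity, $M$ varies by at most $CI$ on subintervals of $J_r$ of length at most $4+2I/\kappa$. Hence there are grid times $t_0<t_1\leq-2-2I/\kappa$ in $J_r$ such that, for $t_0\leq s\leq t\leq0$,
\begin{equation}\label{Mcond}
M_t-M_{t_0}\leq CI,\qquad M_t-M_s\leq m(r_-),\qquad M_{t_0}-M_{t_1}\geq m(r_+)-CI .
\end{equation}

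\emph{Step 0: Reduction to a radial source.}
Let $\eta=\one_{B_\rho}/\abs{B_\rho}$, and let $\zeta\geq0$ be the radial function supported in $\overline{B_\rho}$ with $-\Delta\zeta=\delta_0-\eta$. If $g$ is bounded and vanishes outside $B_1$, then $\zeta*g=G(g-\eta*g)$ vanishes outside $B_{\rho+1}$, and
\[
\abs{\zeta*g}\leq\norm g_\infty\,\zeta*\one_{B_1}\leq\norm g_\infty\Gamma .
\]
Let $\tilde f_t$ be the average of $f$ over $[t-I/\kappa,t]$. For $t\in J_r$ we have $\norm{f_t-\tilde f_t}_\infty\leq2I$ and $\norm{\partial_t\tilde f_t}_\infty\leq2\kappa$. Define
\[
z_t=u_t-\zeta*\tilde f_t,\qquad h=I\one_{B_1}+\one_{B_{\rho+1}}+r^{d+1/16}\rho^{-d}\,\one_{B_{\rho+1}\setminus B_{\rho-1}} .
\]
Then $z=u$ outside $B_{\rho+1}$, and $\abs{z_t-z_{t-\tau}-\tau v_t}\leq\frac\tau4\one_{B_{\rho+1}}$ for $t_0<t\leq0$. By \eqref{thresh},
\begin{equation}\label{zthresh}
z_t>z_{t-\tau}\Rightarrow X_t\geq1-2h,\qquad z_t<z_{t-\tau}\Rightarrow X_t\leq-1+2h .
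\end{equation}
The function $\eta*(f_t-f_s)$ agrees with $(M_t-M_s)\eta$ outside $B_{\rho+1}\setminus B_{\rho-1}$, and both are bounded by $2r^{d+1/16}\rho^{-d}$. Also $I\leq\rho^d$, so that $I\eta\leq Ch$. From \eqref{odo} we obtain, for $s,t\in[t_0,0]$,
\begin{equation}\label{zeq}
\abs{\Delta(z_t-z_s)-(X_t-X_s)+(M_t-M_s)\eta}\leq Ch .
\end{equation}
The function $h$ is radial, with $\int h\leq Cr^{d-7/16}$. By the mean value property, $Gh=(\int h)\,G(\cdot,0)$ outside $B_{\rho+1}$. Hence \eqref{green} and \eqref{eq:excess} give
\begin{equation}\label{Gh}
Gh\leq Cr^{13/8}\ \text{ on }\{\abs x\geq r/2\},\qquad q_t^\pm\leq2Gh\ \text{ for }t\in[t_0,0].
\end{equation}
Note that $r^{13/8}=o(w^2)$.

Finally, for $b=r_\pm$ let $\Phi_b=G(m(b)\eta-2\one_{B_b})$. The density is radial with total mass zero, so $\Phi_b$ is radial and vanishes outside $B_b$. It is non-increasing in $\abs x$, and for $\rho\leq\abs x\leq b$ its radial derivative is
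\[
-\frac{2(b^d-\abs x^d)}{d\abs x^{d-1}}\leq-2(b-\abs x).
\]
Thus $\Phi_b\geq0$, and $\Phi_b(x)\geq(b-\abs x)^2$ for $\rho\leq\abs x\leq b$.

\emph{Step 1: The odometer hardly rises above its value at $t_0$.}
For a large constant $C_1\geq2$ let
\[
\theta=\max_{t_0\leq t\leq0}(z_t-z_{t_0})+q^+_{t_0}-C_1Gh .
\]
Where $\theta>0$, the earliest maximiser satisfies $t>t_0$ by \eqref{Gh}. Hence $X_t\geq1-2h$ by \eqref{zthresh}. Using \eqref{zeq}, \eqref{Mcond} and \eqref{eq:excess},
\[
\Da\theta\geq(X_t-X_{t_0}-Ch)+(X_{t_0}-1-h)+C_1h\geq0 .
\]
Lemma \ref{mp} yields
\begin{equation}\label{step1}
z_t-z_{t_0}\leq C_1Gh\qquad\text{for }t_0\leq t\leq0 .
\end{equation}

\emph{Step 2: All rises are small outside $B_{r_-}$.}
For a large $C_2\geq C_1$ let
\[
\theta=\max_{t_0\leq s\leq t\leq0}(z_t-z_s)-\Phi_{r_-}-C_2Gh .
\]
Where $\theta>0$, an earliest maximiser satisfies $t_0<s<t$ by \eqref{step1}. Both times can be moved back, so $X_t-X_s\geq2-4h$ by \eqref{zthresh}. Hence
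\[
\Da\theta\geq\big(2-m(r_-)\eta-Ch\big)+\big(m(r_-)\eta-2\one_{B_{r_-}}\big)+C_2h\geq0 .
\]
So $\theta\leq0$, and by \eqref{Gh}
\begin{equation}\label{step2}
u_t-u_s\leq Cr^{13/8}\quad\text{on }\{\abs x\geq r_-\}\qquad\text{for }t_0\leq s\leq t\leq0 .
\end{equation}

\emph{Step 3: There is a large fall inside $B_{r_+}$.}
For a large $C_3$ let
\[
\theta=\Phi_{r_+}+z_{t_1}-z_{t_0}+q^-_{t_1}+q^+_{t_0}-C_3Gh .
\]
On $\partial B_{r_+}$ we have $\theta\leq0$ by \eqref{step1} and \eqref{Gh}. In $B_{r_+}$, \eqref{zeq}, \eqref{Mcond} and \eqref{eq:excess} give
\[
\Da\theta\geq\big(2-m(r_+)\eta\big)+\big(X_{t_1}-X_{t_0}+m(r_+)\eta\big)+(-X_{t_1}-1)+(X_{t_0}-1)-Ch+C_3h\geq0 .
\]
Hence $z_{t_0}-z_{t_1}\geq\Phi_{r_+}-C_3Gh$ in $B_{r_+}$. Let $\cA'=\{\abs{\abs x-r}<w/2\}$. Together with \eqref{step2} we obtain
\begin{equation}\label{step3}
u_{t_0}-u_{t_*}\geq w^2/4-Cr^{13/8}\geq w^2/8\quad\text{on }\cA'\qquad\text{for }t_1\leq t_*\leq0 .
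\end{equation}

\emph{Step 4: There are no rises at all in $\cA_r$.}
Fix a grid time $t_*\in[t_1,0]$ and define
\[
\Theta(s,t,t')=\tfrac12(u_t+u_{t'})-u_s-\tfrac14(t_*-t'),\qquad P=\max_{t_0\leq s\leq t\leq t'\leq t_*}\Theta(s,t,t') .
\]
By \eqref{step2}, $P\leq Cr^{13/8}$ on $\cA'$. We claim that
\begin{equation}\label{obst}
\Da P\geq1\qquad\text{a.e.\ on }\cA'\cap\{P>0\}.
\end{equation}
Consider an earliest maximiser $(s,t,t')$ at a point of this set.

First, $s>t_0$. Indeed, $\lambda\leq\frac12$ implies $u_{t'}-\frac12(t_*-t')\leq u_{t_*}+q^-_{t_*}$. By \eqref{Gh}, \eqref{step2} and \eqref{step3},
\[
2\Theta(t_0,t,t')\leq(u_t-u_{t_0})+(u_{t_*}+q^-_{t_*}-u_{t_0})\leq Cr^{13/8}-w^2/8<0 .
\]
Second, $t>s$. Otherwise $P>0$ would force $u_{t'}>u_s$, and then $\Theta(s,t',t')>\Theta(s,s,t')$.

Thus $s$ and $t$ can both be moved back. This gives $v_s<0<v_t$, so $X_s\leq-1$ and $X_t\geq1$. If $t'=t$, then $X_{t'}\geq1$. If $t'>t$, moving $t'$ back gives $v_{t'}>-\frac12$, so $X_{t'}\geq-1$. Since the noise vanishes on $\cA'$, we get $\Da P=\frac12(X_t+X_{t'})-X_s\geq1$, which is \eqref{obst}.

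Let $y\in\cA_r$, and apply Lemma \ref{mp} to $P(x)-\abs{x-y}^2/(2d)$ on the ball of radius $w/4$ around $y$. This ball lies in $\cA'$. On its boundary the function is at most $Cr^{13/8}-w^2/(32d)<0$. Hence $P(y)\leq0$, and the choice $t=t'=t_*$ shows that
\begin{equation}\label{step4}
u_{t_*}\leq u_s\quad\text{on }\cA_r\qquad\text{for }t_0\leq s\leq t_* .
\end{equation}
At a point of $\cA_r$, let $s$ be the first grid time in $[t_0,t_*]$ with $u_s=u_{t_*}$. Then $s>t_0$ by \eqref{step3}, and $v_s<0$ by \eqref{step4}, so $X_s\leq-1$. Moreover, $X_{t_*}-X_s=\Delta(u_{t_*}-u_s)=0$ a.e.\ on $\cA_r\cap\{u_s=u_{t_*}\}$. Thus $X_{t_*}\leq-1$ a.e.\ on $\cA_r$.

\emph{Step 5: The shell shields its exterior.}
Put $t_2=t_1+2I/\kappa\leq-2$ and $\lambda'=\lambda+\kappa\Gamma\leq\frac12$. On $D=\cO\setminus\overline{B_r}$ consider
\[
\theta=\max_{\tin\leq s\leq t\leq0}\,[u_t-u_s-(t_2-s)_+\lambda'] .
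\]
We have $\theta=0$ on $\partial\cO$. On $\partial B_r$, the terms with $s\geq t_1$ are non-positive by \eqref{step4}. For $s<t_1$, \eqref{step4} and \eqref{eq:flux} give there
\[
u_t-u_s\leq u_{t\wedge t_1}-u_s\leq2I\Gamma+(t_1-s)\lambda\leq(t_2-s)\lambda' .
\]
So $\theta\leq0$ on $\partial D$. Where $\theta>0$, an earliest maximiser satisfies $s<t$, $X_t\geq1$ and $X_s\leq1+\eps_0(t_2-s)_+$, exactly as in the proof of Lemma \ref{flux}. Since $-\Delta\lambda'=\eps_0$ and $f=0$ in $D$, we find $\Da\theta\geq0$. Lemma \ref{mp} now gives $u_t\leq u_s$ in $D$ for $-2\leq s\leq t\leq0$. In particular, $v_t\leq0$ and hence $X_t\leq1$ in $D$ for $t\in[-1,0]$.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

It remains to find regular radii of both signs. Let $\eps=1/(400d)$. Call an integer $j\geq2$ \emph{good} if
\[
\norm{f_t-f_s}_\infty\leq j^\eps(1+\abs{t-s})^{1/2}\ \text{ for }s,t\in[-j,0],\qquad\osc_{[-j,0]}M\geq j^{1/2-\eps}.
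\]
All other positive integers are \emph{bad}. Let $N$ be the largest bad integer.

\begin{lem}\label{regular}
For every $p$ we have $\P(j\text{ is bad})\leq C_pj^{-p}$, so that $N$ has finite moments of all orders. Moreover $I_0\leq C\ell^2N$, and there is $C_0\geq r_0$ such that every $r\geq r_*:=C_0\max(N,\ell^{64})$ is regular.
\end{lem}

\begin{proof}
By (A2) and the inequalities of Minkowski and Doob, the supremum of $\norm{f_t-f_s}_\infty$ over an interval of length $y$ has $p$-th moment at most $C_py^{p/2}$. A union bound over intervals with integer end points shows that the first condition fails with probability at most $C_pj^{2-\eps p}$. The second fails with probability at most $C\exp(-cj^{2\eps})$.

Let $j>N$, $t\in[-j,0]$ and $y\geq0$. The integer $j+\lceil y\rceil$ is good and at most $2j(1+y)$. Therefore
\[
\norm{f_t-f_{t-y}}_\infty\leq2j^\eps(1+y)^{2/3}\leq\kappa(1+y)+C\kappa^{-2}j^{3\eps},
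\]
and $I_t\leq C\ell^2j^{3\eps}$. The choice $j=N+1$ gives the bound on $I_0$.

For $r\geq r_*$ take $j=\lceil r^{2d+1/16}\rceil$, so that $j^\eps\leq2r^{1/128}$. If $C_0$ is large, then $j^{1/2-\eps}>m(r_+)$, so $J_r\subset[-j,0]$. On this interval $\norm{f_t-f_0}_\infty\leq Cr^{d+5/128}$ and $I_t\leq Cr^{7/128}$. Thus $r$ is regular.
\end{proof}

Let $\Omega_r$ be the event that $[r_*,r]$ does not contain both a positive and a negative radius. By Theorem \ref{shell}, for $r\leq L/2$,
\begin{equation}\label{confine}
\sR\leq r\quad\text{and}\quad\abs{X_0}\leq1\text{ on }\cO\setminus\overline{B_r}\qquad\text{a.s.\ outside }\Omega_r .
\end{equation}
The probability of $\Omega_r$ has to be estimated jointly with $N$.

\begin{lem}\label{tail}
For all $r>0$, $j\geq1$ and $p\geq1$ we have $\P(\Omega_r\cap\{N=j\})\leq C_p\,\ell^{64d}j^{-p}r^{-d}$.
\end{lem}

\begin{proof}
We may assume $r\geq C_0$, and by symmetry it suffices to consider the absence of negative radii. We use the notation of Appendix \ref{app} for the Brownian motion $Y_s=M_0-M_{-s}$ and the filtration $\mathcal G_s=\sigma(f_t-f_0:-s\leq t\leq0)$. Reversing both time and sign, $Y$ has the same rises as $M$.

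Every $H\geq m(C_0)$ can be written as $H=m(b_-)$ with a unique $b\geq C_0$, and
\[
\delta(H):=\frac{m(b_+)-m(b_-)}{H}\leq CH^{-1/(8d)} .
\]
Suppose that $H$ is a record with $\gamma_H>\delta(H)H$. Up to the start of the next record excursion, all rises of $Y$ are at most $H$, while $Y$ falls by $H+\gamma_H>m(b_+)$. Hence $b$ is a negative radius.

Let $a_j$ be the larger of $\max_{[0,j]}\widehat Y$ and $m(C_0\max(j,\ell^{64}))$. On the event that $N=j$ and $[r_*,r]$ contains no negative radius, there is no record $H\in(a_j,m(r_-)]$ with $\gamma_H>\delta(H)H$. We apply Lemma \ref{bm}(iii) at the first time after $j$ at which $\widehat Y=a_j$. If $a_j<m(r_-)$, the conditional probability given $\mathcal G_j$ that there is no such record equals
\[
\exp\Big(-\int_{a_j}^{m(r_-)}e^{-\delta(H)}\frac{\d H}H\Big)\leq\frac{a_j}{m(r_-)}\exp\Big(\int_{m(C_0)}^\infty\delta(H)\frac{\d H}H\Big)\leq Ca_jr^{-d}.
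\]
If $a_j\geq m(r_-)$, the final bound is trivial. The event that $j$ is bad belongs to $\mathcal G_j$ and contains $\{N=j\}$. So the probability in question is at most $Cr^{-d}\,\E[a_j;\,j\text{ is bad}]$. Since $(\E a_j^2)^{1/2}\leq C\ell^{64d}j^d$, the claim follows from the Cauchy--Schwarz inequality and Lemma \ref{regular}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Upper bounds:} By \eqref{confine} and Lemma \ref{tail},
\begin{equation}\label{joint}
\P(\sR>r,\ N=j)\leq C_p\,\ell^{64d}j^{-p}r^{-d}\qquad\text{for }0<r\leq L/2 .
\end{equation}
Summing over $j$ gives the bound for $\sR$. The bound for $\sV\leq\omega\sR^d$ follows. By \eqref{stat1}, \eqref{green} and Lemma \ref{regular},
\begin{equation}\label{pointwise}
\abs{u_0-u_{-1}}(x)\leq C\ell^3N\abs x^{2-d}\one_{\mathcal D}(x).
\end{equation}
Hence $\sS\leq C\ell^3N\sR^2$, and \eqref{joint} with $p$ large gives
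\[
\P(\sS>r^2)\leq\sum_j\P\big(\sR>c\,r(\ell^3j)^{-1/2},\ N=j\big)\lesssim r^{-d}.
\]

\emph{Lower bounds:} Let $1\leq r\leq L/2$. Take $\chi\in C_c^\infty(B_{2r})$ with $\one_{B_r}\leq\chi\leq1$ and $\abs{\Delta\chi}\leq Cr^{-2}$. By \eqref{stat2}, \eqref{green} and Lemma \ref{regular}, we have $\E\abs{\pair{X_t}\chi}\leq C\ell^3r^d$ for integers $t$. Testing \eqref{odo} with $\chi$ gives
\[
\pair{u_0-u_{-n}}{\Delta\chi}=\pair{X_0-X_{-n}}\chi-(M_0-M_{-n}).
\]
If $n=\lceil C\ell^6r^{2d}\rceil$ with $C$ large, the modulus of the right-hand side has expectation at least $c\sqrt n$. Put
\[
Z=r^{-2}\int_{B_{2r}\setminus B_r}\abs{u_0-u_{-1}}\,\d x .
\]
By stationarity, the modulus of the left-hand side has expectation at most $Cn\,\E Z$. Therefore $\E Z\gtrsim r^{-d}$.

On the other hand, \eqref{pointwise} gives
\begin{equation}\label{Zbounds}
Z\lesssim N\one_{\{\sR>r\}},\qquad Z\lesssim Nr^{-d}\sV,\qquad Z\leq r^{-2}\sS .
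\end{equation}
With \eqref{joint} we obtain, for any $j_0\geq1$,
\[
\E[Z;\,N>j_0]\lesssim r^{-d}/j_0,\qquad\E[Z;\,Z\leq1/j_0]\lesssim r^{-d}/j_0 .
\]
Choose $j_0=C\ell^K$ so large that these two terms together are at most $\frac12\E Z$. The event $F=\{N\leq j_0,\ Z>1/j_0\}$ then satisfies $\E[Z;F]\gtrsim r^{-d}$. As $Z\lesssim1$ on $F$, it follows that $\P(F)\gtrsim r^{-d}$. On $F$ we have $\sR>r$, $\sV\gtrsim r^d$ and $\sS\gtrsim r^2$ by \eqref{Zbounds}. Replacing $r$ by $C\ell^Kr$, with suitable $C$ and $K$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{state}]
We may assume that $r$ is large. Outside $\Omega_{r/2}$, the radius $r$ is regular, and $\abs{X_0}\leq1$ on $\cA_r$ by \eqref{confine}. By Lemma \ref{tail}, $\P(\Omega_{r/2})\lesssim r^{-d}$. If in addition $r$ is negative, then $X_0=-1$ on $\cA_r$ by Theorem \ref{shell}. In this case $\xi=-1$ on $(r_-,r_+]$ as well, since $\xi(b)=1$ would mean a rise of size $m(b)$ within $J_r$. Positive radii are treated in the same way.

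Suppose that $r$ is neither positive nor negative and, say, $\xi(r_+)=-1$. Then $\widehat Y$ vanishes at time $T(m(r_+))$, and its maximum up to this time is a record in $(m(r_-),m(r_+)]$. By Lemma \ref{bm}(iii), such a record exists with probability at most $\log(m(r_+)/m(r_-))\leq Cr^{-1/8}$. This proves \eqref{eq:state}.

For the second claim, let $\mathcal C\subset\R^d\setminus\{0\}$ be compact. By \eqref{confine} and Lemma \ref{tail}, $\abs{X_0}\leq1$ on $r\mathcal C$ with probability tending to one. Split $r\mathcal C$ into finitely many pieces, each contained in some $\cA_b$ with $b$ comparable to $r$. By \eqref{eq:state}, the expected volume of the pieces on which $X_0$ does not coincide with $\xi(\abs\cdot)$ is $o(r^d)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{scaling}]
Define $a$ and $r$ by $a=\omega r^d=y\sigma\sqrt n$. Let $[m^-,m^+]$ be the range of $M$ on $[-T(2a),0]$, let $\bar m$ be its midpoint, and put
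\[
Q=a^{-1}\max_{0\leq t\leq n}\abs{M_t-\bar m} .
\]
By Lemma \ref{bm}(ii), $M_0-\bar m=\int_{B_r}\xi(\abs x)\,\d x$ is uniform on $[-a,a]$. It is independent of the later increments of $M$. So the law of $Q$ does not depend on $n$ and has no atoms. Moreover, $\P(Q>1)$ is the probability that a standard Brownian motion with uniform starting point leaves $[-1,1]$ before time $y^{-2}$. The eigenfunction expansion identifies this probability as $\Pi(y)$, and the reflection principle gives its asymptotics. It remains to show that the symmetric difference of $\{\sR_n>r\}$ and $\{Q>1\}$ has probability tending to zero.

We apply the previous results with each of the times $t=0,\dots,n$ in place of $0$. Since $n=O(r^{2d})$ and $N$ has all moments, the corresponding copies of $N$ are all at most $r^{1/32}$ with probability tending to one. On this event the copies of $r_*$ and the quantities $\ell I_t$ are $o(r)$, uniformly in $t$.

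\emph{The case $Q<1$:} Let $t_0<0$ be the last time in $[-T(2a),0]$ at which $M=m^+$. Then $M<m^+$ on $(t_0,n]$. For $t\in[0,n]$ put
\[
A_t=m^+-\min_{[t_0,t]}M\leq2a,\qquad H_t=\max_{t_0\leq s\leq s'\leq t}(M_{s'}-M_s)<A_t .
\]
By continuity, $\Xi=a^{-1}\min_{[0,n]}(A_t-H_t)$ is positive. By Brownian scaling, its law on $\{Q<1\}$ does not depend on $n$. Fix $\delta>0$, suppose that $\Xi>\delta$, and define $b_t$ by $m(b_t)=(A_t+H_t)/2$. Then $c\delta^{1/d}r\leq b_t\leq r$, and for large $n$
\[
H_t\leq m((b_t)_-)<m((b_t)_+)\leq A_t .
\]
So $b_t$ is a negative radius as seen from time $t$, and it is regular for integer $t$ on the event above. By Theorem \ref{shell}, $u$ is non-increasing on $[0,n]$ outside $B_r$. The same argument with $m^-$ shows that it is non-decreasing. Letting $\delta\to0$ after $n\to\infty$, we get $\P(Q<1,\ \sR_n>r)\to0$.

\emph{The case $Q>1$:} Fix $\delta\in(0,\frac12)$, and let $\chi$ and $\chi'$ be dilations by $r$ of fixed smooth cut-off functions, with
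\[
\one_{B_r}\leq\chi\leq\one_{B_{(1+\delta)r}},\qquad\one_{B_{\delta r}}\leq\chi'\leq\one_{B_{2\delta r}} .
\]
We apply \eqref{stat2} to $\chi$ and $\chi'$, and Theorem \ref{state} to $\chi-\chi'$. With probability tending to one,
\[
\max_{t=0,\dots,n}\abs{\pair{X_t}\chi}\leq(1+C\delta)a,\qquad\abs{\pair{X_0}\chi-(M_0-\bar m)}\leq C\delta a .
\]
If $\sR_n\leq r$, then \eqref{odo} gives $\pair{X_t}\chi=\pair{X_0}\chi+M_t-M_0$. Hence $\abs{M_t-\bar m}\leq(1+C\delta)a$ at integer times. Between consecutive integers, $M$ varies by $o(a)$. Thus $\P(Q>1+C\delta,\ \sR_n\leq r)\to0$, and we let $\delta\to0$.
\end{proof}

\begin{Rem}\label{rem:start}
The critical state is reached from every stable initial state. If the solution starts at time $-n$ from $\norm{x_0}_\infty\leq1$, all grid times are late, and the proof of Theorem \ref{shell} applies whenever $T(m(r_+))\leq n$. Hence \eqref{eq:state} and the upper bound for $\sR$ hold with the additional error $\P(T(m(r_+))>n)\leq C\exp(-cn/r^{2d})$.
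\end{Rem}

\begin{Rem}\label{rem:d1}
The condition $d\geq2$ cannot be dropped. Let $\cO=(-L,L)$ and $\phi=\phi_1$. Corollary \ref{approx} remains valid, with $\Gamma\leq CL$ and, by Brownian scaling, $\E I_t\leq C/\kappa\leq CL$. The lower bound argument with $r=L/2$ and $n=\lceil CL^2\rceil$ then gives $\E\abs{\pair{u_0-u_{-1}}{\Delta\chi}}\geq c/L$. Since $\abs{u_0-u_{-1}}\leq1$ and $\int\abs{\Delta\chi}\leq C/L$, we get $\P(\sR>L/2)\geq c$ uniformly in $L$.
\end{Rem}

\appendix
\section{Generalities on Brownian extrema}\label{app}

We collect some classical facts. Let $Y$ be a Brownian motion with respect to a filtration $(\mathcal G_s)$, with $Y_0=0$ and arbitrary positive variance. Let $T(a)$ be the first time at which its range has length $a$. Put $\varsigma(a)=1$ if $Y$ is at its running maximum at time $T(a)$, and $\varsigma(a)=-1$ otherwise. For $Y_s=M_0-M_{-s}$ we have $\xi(r)=\varsigma(m(r))$.

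Let $\widehat Y_s=Y_s-\min_{[0,s]}Y$. The height $H$ of an excursion of $\widehat Y$ is called a \emph{record} if it exceeds the heights of all earlier excursions. We denote by $\gamma_H$ the amount by which the running minimum of $Y$ decreases between this excursion and the next record excursion.

\begin{lem}\label{bm}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The sign changes of $\varsigma$ form a Poisson process of intensity $\d a/a$, and $\varsigma(a)$ is an independent fair sign for each fixed $a$.
\item We have $\max_{[0,T(a)]}Y+\min_{[0,T(a)]}Y=\int_0^a\varsigma$, and this quantity is uniform on $[-a,a]$.
\item Consider a finite stopping time at which $\widehat Y$ equals its running maximum $a>0$. Conditionally on the past, the pairs $(H,\gamma_H)$ with $H>a$ form a Poisson process of intensity $H^{-2}e^{-\gamma/H}\,\d H\,\d\gamma$ on $(a,\infty)\times(0,\infty)$.
\end{enumerate}
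\end{lem}

\begin{proof}
(i) Suppose that $Y$ is at one end of a range of length $a$. By the gambler's ruin formula, it extends the range to length $b$ before visiting the other end with probability $a/b$. By the strong Markov property, the ratios of consecutive sign changes are independent with tail $1/y$, $y\geq1$. The claim on $\varsigma(a)$ follows from the symmetry $Y\mapsto-Y$.

(ii) The range grows upwards where $\varsigma=1$ and downwards where $\varsigma=-1$, which gives the identity. For $0<x<a$, the minimum on $[0,T(a)]$ exceeds $-x$ exactly if $Y$ hits $a-x$ before $-x$. This has probability $x/a$.

(iii) The current excursion exceeds $h>a$ with probability $a/h$. The heights of the later excursions, indexed by the decrease $\gamma$ of the running minimum, form a Poisson process of intensity $h^{-2}\,\d h\,\d\gamma$ \cite[Chapter XII]{RY}. So after a record $H$, the variable $\gamma_H$ is exponential with mean $H$, and independently the next record exceeds $h$ with probability $H/h$. The records therefore form a Poisson process of intensity $\d H/H$, with conditionally independent marks $\gamma_H$.
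\end{proof}

\begin{thebibliography}{99}

\bibitem{ABRT} A.~Amann, M.~Brokate, D.~Rachinskii, and G.~Temnov. Distribution of return point memory states for systems with stochastic inputs. \emph{J. Phys.: Conf. Ser.}, 268:012001, 2011.

\bibitem{BTW} P.~Bak, C.~Tang, and K.~Wiesenfeld. Self-organized criticality: An explanation of the $1/f$ noise. \emph{Phys. Rev. Lett.}, 59:381--384, 1987.

\bibitem{BGN} \v{L}.~Ba\v{n}as, B.~Gess, and M.~Neu{\ss}. Stochastic partial differential equations arising in self-organized criticality. \emph{Ann. Appl. Probab.}, 35:481--522, 2025.

\bibitem{BDR} V.~Barbu, G.~Da Prato, and M.~R\"ockner. Stochastic porous media equations and self-organized criticality. \emph{Comm. Math. Phys.}, 285:901--923, 2009.

\bibitem{BHJ} S.~Bhupatiraju, J.~Hanson, and A.~A.~J\'arai. Inequalities for critical exponents in $d$-dimensional sandpiles. \emph{Electron. J. Probab.}, 22, 2017.

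\bibitem{BouRabee} A.~Bou-Rabee. Sandpile avalanches in two dimensions are finite. arXiv:2610.13940, 2026.

\bibitem{BS} H.~Br\'ezis and W.~A.~Strauss. Semi-linear second-order elliptic equations in $L^1$. \emph{J. Math. Soc. Japan}, 25:565--590, 1973.

\bibitem{Caffarelli} L.~A.~Caffarelli. The obstacle problem revisited. \emph{J. Fourier Anal. Appl.}, 4:383--402, 1998.

\bibitem{DiazG} A.~D\'iaz-Guilera. Dynamic renormalization group approach to self-organized critical phenomena. \emph{Europhys. Lett.}, 26:177--182, 1994.

\bibitem{DMVZ} R.~Dickman, M.~A.~Mu\~noz, A.~Vespignani, and S.~Zapperi. Paths to self-organized criticality. \emph{Braz. J. Phys.}, 30:27--41, 2000.

\bibitem{Duvaut} G.~Duvaut. R\'esolution d'un probl\`eme de Stefan (fusion d'un bloc de glace \`a z\'ero degr\'e). \emph{C. R. Acad. Sci. Paris}, 276:1461--1463, 1973.

\bibitem{GLS} S.~Ganguly, L.~Levine, and S.~Sarkar. Formation of large-scale random structure by competitive erosion. \emph{Ann. Probab.}, 47:3649--3704, 2019.

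\bibitem{Gess} B.~Gess. Finite time extinction for stochastic sign fast diffusion and self-organized criticality. \emph{Comm. Math. Phys.}, 335:309--344, 2015.

\bibitem{GR} B.~Gess and M.~R\"ockner. Singular-degenerate multivalued stochastic fast diffusion equations. \emph{SIAM J. Math. Anal.}, 47, 2015.

\bibitem{GT} B.~Gess and J.~M.~T\"olle. Ergodicity and local limits for stochastic local and nonlocal $p$-Laplace equations. \emph{SIAM J. Math. Anal.}, 48:4094--4125, 2016.

\bibitem{Hutchcroft} T.~Hutchcroft. Universality of high-dimensional spanning forests and sandpiles. \emph{Probab. Theory Related Fields}, 176:533--597, 2020.

\bibitem{LP} L.~Levine and Y.~Peres. Scaling limits for internal aggregation models with multiple sources. \emph{J. Anal. Math.}, 111:151--219, 2010.

\bibitem{LLS} X.~Li, R.~Liu, and D.~Shiraishi. Tail exponents of the three-dimensional uniform spanning tree and Abelian sandpile. arXiv:2605.19419, 2026.

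\bibitem{N2} M.~Neu{\ss}. Ergodicity for singular-degenerate porous media equations. arXiv:1909.05161, 2019.

\bibitem{N1} M.~Neu{\ss}. Well-posedness of SVI solutions to singular-degenerate stochastic porous media equations arising in self-organised criticality. arXiv preprint, February 2020.

\bibitem{QV} F.~Quir\'os and J.~L.~V\'azquez. Asymptotic convergence of the Stefan problem to Hele-Shaw. \emph{Trans. Amer. Math. Soc.}, 353:609--634, 2001.

\bibitem{RY} D.~Revuz and M.~Yor. \emph{Continuous Martingales and Brownian Motion}. Springer, third edition, 1999.

\bibitem{Zhang} Y.-C.~Zhang. Scaling theory of self-organized criticality. \emph{Phys. Rev. Lett.}, 63:470--473, 1989.

\end{thebibliography}

\end{document}
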